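\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sys}{\mathrm{sys}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title{Small systoles in random quadrangulations and Brownian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the probability that a uniform bipartite quadrangulation of genus $g\geq1$ with $n$ faces has a short non-contractible cycle. Uniformly for $1\leq\ell=o(n^{1/4})$, its systole equals $2\ell$ with probability asymptotic to $\kappa_g\ell/\sqrt n$, where $\kappa_g$ is explicit. This establishes in every genus the linear law predicted for necks in pure two-dimensional gravity, and gives the asymptotic number of maps with a prescribed face-width in this range. We deduce that the systole of a Brownian surface has a density, and we find its slope at the origin.
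\end{abstract}

\tableofcontents

\section{Introduction}

The \textbf{systole} of a map of genus $g\geq1$, also called its edge-width, is the length of its shortest non-contractible cycle. We study it for a uniform rooted bipartite quadrangulation $Q_n$ of genus $g$ with $n$ faces. Through Tutte's bijection, $\sys(Q_n)/2$ is also the face-width, or representativity, of a uniform rooted map of genus $g$ with $n$ edges (see \cite{MT}). When its distances are multiplied by $(9/(8n))^{1/4}$, the map $Q_n$ converges to the Brownian surface $\cS_g$ \cite{BM}, which is homeomorphic to the orientable surface of genus $g$ \cite{Bet}. The bijections behind these results encode the distances to a few marked vertices. The systole is a minimum over all base points, so its law cannot be read from them.

Our goal is to find the probability that the systole takes a given small value. Jain and Mathur \cite{JM} conjectured a scaling form for the number of surfaces with a neck of given length. Ambj{\o}rn, Barkley, Budd and Loll \cite{ABBL} amended their conjecture and tested it numerically on the systole of random triangulations of the torus, see also \cite{AB}. For pure gravity, the prediction is that the law of the systole vanishes linearly below the scale $n^{1/4}$. We prove this for quadrangulations of any genus, and we compute the slope. Recall from \cite{BC} that the number $q_g(n)$ of rooted bipartite quadrangulations of genus $g$ with $n$ faces satisfies
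\[q_g(n)\sim t_g\,n^{5(g-1)/2}\,12^n,\qquad t_0=\frac2{\sqrt\pi},\quad t_1=\frac1{24},\quad t_2=\frac7{4320\sqrt\pi},\ \dots\]
In Theorem \ref{main}, we show that, uniformly for $1\leq \ell=O(n^{1/4})$,
\[\P\big(\sys(Q_n)=2\ell\big)=\kappa_g\,\frac{\ell}{\sqrt n}\Big(1+O\big(\ell n^{-1/4}\big)\Big),\]
where, with $\mathrm B$ the Beta function,
\begin{equation}\label{kappa}
\kappa_g=\frac{t_{g-1}}{2t_g}+\frac1{4t_g}\sum_{h=1}^{g-1}t_ht_{g-h}\,\mathrm B\Big(\frac{5h-3}2,\frac{5(g-h)-3}2\Big).
\end{equation}
For instance, $\kappa_1=24/\sqrt\pi$ and $\kappa_2=105\sqrt\pi/8$. Equivalently, for $\ell=o(n^{1/4})$, there are asymptotically $\kappa_gt_g\,\ell\, n^{5g/2-3}12^n$ rooted maps of genus $g$ with $n$ edges and face-width $\ell$.

The theorem also describes the short cycle. It is unique up to homotopy with high probability, and the terms of \eqref{kappa} give the odds of its topological types. In genus two, a small systole is separating with limiting probability $1/49$. Then, in Theorem \ref{brownian}, we prove that the systole of $\cS_g$ has a density, and that
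\[\P\big(\sys(\cS_g)\leq x\big)=\frac{\sqrt2}{12}\,\kappa_g\,x^2+O(x^3)\qquad\text{as }x\to0.\]
For the Brownian torus, the leading term is $\sqrt{8/\pi}\,x^2$. We do not determine the law of the systole away from the origin.

The proof consists in cutting $Q_n$ along a shortest cycle. Each of the two new boundaries behaves like a marked point, and the factor $\ell$ counts the ways to glue them back. The main obstacle is the presence of ties: on average, a homotopy class of length $2\ell$ contains exponentially many shortest cycles. The natural way to select one of them is not compatible with enumeration when a cycle can touch itself. We show that it is always possible to cut on a side where this does not happen. Removing the ties then amounts to dividing a generating function by a power of a fixed series, and we need a regularity estimate in $n$ to carry out this division at a given size.

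We now turn to earlier work. Bender, Gao and Richmond \cite{BGR} proved that the face-width of almost all maps is at least of order $\log n$. The regularity estimates of Bettinelli \cite{Bet} imply that $n^{-1/4}\sys(Q_n)$ is bounded away from $0$ in probability, without a rate. On the torus, Guitter \cite{Gui} computed the limit law of the shortest non-contractible loop \emph{through a uniform vertex}, which is a different variable. The systole of unicellular maps of high genus was studied by Janson and Louf \cite{JL}.

Counting short curves by cutting along them goes back to Mirzakhani \cite{Mir07}, who showed in \cite{Mir13} that a Weil--Petersson random surface has systole at most $\varepsilon$ with probability of order $\varepsilon^2$. The closest work to ours in that setting is by Budd and Lions \cite{BL}. They extend her integration formula to geodesics that remain shortest when cusps are filled in, and use it in large genus. Ties have probability zero there.

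For maps, we rely on the theory of tight boundaries of Bouttier, Guitter and Miermont \cite{BGM1,BGM2}, which builds on \cite{BG}. The ordering of minimal cycles and the trumpet decomposition are theirs, and they used them to study minimal separating loops in planar maps. They also prove a quasi-polynomiality theorem in any genus. It counts maps that need not be bipartite, so we derive the estimate that we need from the formulas of Chapuy and Fang \cite{CF}.

Section \ref{sec:tools} explains how to cut a quadrangulation along a minimal curve, and Section \ref{sec:count} counts the maps obtained in this way. The main theorem is proved in Section \ref{sec:law} and transferred to Brownian surfaces in Section \ref{sec:brownian}. Section \ref{sec:disc} lists some questions that remain open.

\section{Combinatorial tools}\label{sec:tools}

This section is deterministic. We first set up a way to cut along closed walks that may touch themselves, and then deal with ties between minimal walks.

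\subsection{Pieces, curves and cuts}

\paragraph{Pieces.} All maps are drawn on closed oriented surfaces, and their vertices are properly coloured in black and white. A \textbf{piece} is a finite disjoint union of maps with labelled distinguished faces, called \textbf{boundaries}, such that:
\begin{itemize}
\item every component has a boundary, and every boundary is rooted at a white corner;
\item all the other faces, called inner faces, have degree $4$.
\end{itemize}
The contours of the boundaries need not be simple or disjoint. The \textbf{size} of a piece is its number of inner faces, and the length of a boundary is its degree. The \textbf{type} of a piece records the genus of each component and the labels of the boundaries that it carries. Pieces have no non-trivial automorphism.

Let $M$ be a piece, or a quadrangulation without boundary. We obtain a surface $\Sigma(M)$ by removing a small open disc from each boundary face, and homotopy always means free homotopy in $\Sigma(M)$. Boundaries are oriented with the surface on their left. We call $M$, or its type, \textbf{stable} if every component of $\Sigma(M)$ has negative Euler characteristic.

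\paragraph{Curves.} The trace of the dual graph on $\Sigma(M)$ is called the \textbf{web}. It cuts $\Sigma(M)$ into discs, called \textbf{regions}, one for each vertex of $M$. Curves and arcs are always transverse to the web and avoid its vertices. The \textbf{length} $|\alpha|$ of a curve or arc $\alpha$ is its number of crossings with the web. Following the successive regions and crossings turns a closed curve into a homotopic closed walk of the same length, and every closed walk arises in this way. The length of a homotopy class is the least length of its curves, and the curves and walks that attain it are \textbf{minimal}.

A \textbf{simple cycle} is a closed walk with no repeated vertex. It can be drawn as a simple curve, but the walk of a simple curve may repeat vertices and edges. A simple curve is \textbf{essential} if it is neither contractible nor homotopic, up to orientation, to a boundary. A simple arc with both ends on the boundary of $\Sigma(M)$ is essential if it does not cut off a disc.

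\paragraph{Cutting.} Cut $\Sigma(M)$ and the web along an oriented non-contractible simple curve of length $2k$. The regions are cut into discs, so the result is again the web of a piece. It has two new boundaries of length $2k$, and we call \textbf{left boundary} the one that borders the left side of the curve. To root them, we choose one of the $k$ passages of the curve through a white region. Gluing back recovers $M$, the curve and this passage. If $M$ is stable and the curve is essential, the new piece is stable.

The following facts are standard. The second one appears in \cite[Section 6.1]{BGM1} for the class of a boundary.

\begin{lemma}[Minimal walks]\label{minimal}
Let $M$ be stable, and let $\gamma$ be the class of an oriented non-contractible simple curve.
\begin{enumerate}
\item The class $\gamma$ contains a minimal curve that is simple.
\item In the annular cover associated with $\gamma$, every minimal walk of $\gamma$ has a unique closed lift, which is a simple cycle. One of these cycles lies weakly to the left of all the others. We call the corresponding walk the \textbf{leftmost} minimal walk.
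\end{enumerate}
\end{lemma}

\begin{proof}
A non-simple curve of $\gamma$ has an embedded monogon or bigon \cite[Theorem 2.7]{HS}. Deleting the monogon, or exchanging the sides of the bigon, removes double points and does not increase the length. This gives the first claim.

The closed lift is unique because $M$ is stable and $\gamma$ is primitive. If it were not simple, it would contain a shorter cycle going around the annulus. Given two such lifts, their left and right envelopes both go around the annulus, and together they use each edge at most as often as the two lifts. Hence both envelopes are minimal. As there are finitely many minimal walks, the second claim follows.
\end{proof}

\subsection{Tight and strict boundaries}

\begin{definition}
A boundary is \textbf{tight} if its contour is minimal in its class. A tight boundary is \textbf{regular} if all the minimal walks of its class are simple cycles. It is \textbf{strict} if it is regular and its contour is the only minimal walk of its class. A piece is tight if all its boundaries are tight.
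\end{definition}

We will use two criteria for regularity.

\begin{lemma}[Criteria for regularity]\label{criteria}
A tight boundary $C$ of a connected piece $Y$ is regular in each of the following cases.
\begin{enumerate}
\item[(i)] One can cap some of the other boundaries with discs, in such a way that $C$ remains non-contractible and every simple curve shorter than $C$ becomes contractible.
\item[(ii)] The piece $Y$ has genus $0$ and at least four boundaries, and no essential simple curve is shorter than $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a minimal walk $\omega$ homotopic to $C$ has a repeated vertex.

In case (i), splitting $\omega$ at repeated vertices decomposes it into simple cycles shorter than $C$. They are all contractible in the capped surface. Hence so is $\omega$, a contradiction.

In case (ii), draw $Y$ in the plane with $C$ as the outer boundary, and split $\omega$ into two shorter closed walks. The walk $\omega$ winds once around each of the other boundaries, and there are at least three of them. So one of the two shorter walks, say $\omega'$, has a non-zero winding number around at least two of them. Consider the simple curve that follows the outer face of the subgraph traced by $\omega'$. It runs twice along an edge only if this edge is a bridge of the subgraph, and then $\omega'$ also uses it at least twice. The curve is therefore shorter than $C$. It surrounds at least two boundaries, and it does not surround all the boundaries other than $C$, since $C$ is tight. It is thus essential, a contradiction.
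\end{proof}

A \textbf{collar} of length $2k$ is a planar quadrangulation with two tight boundaries of length $2k$, called outer and inner, of which only the outer one is rooted. Both contours are simple cycles. In each collar we fix a white corner of the inner boundary, by an arbitrary rule. We can then glue it to any rooted boundary of length $2k$.

\begin{proposition}[Removing the ties]\label{collar}
Fix a stable type, the lengths of the boundaries, and a boundary $C$ of length $2k$. Consider the pairs $(U,Y^\circ)$, where $U$ is a collar of length $2k$ and $Y^\circ$ is a tight piece in which $C$ is strict. Gluing $U$ to $C$ is an injection from these pairs to tight pieces. It preserves the length of every homotopy class, and its image contains all the tight pieces in which $C$ is regular.
\end{proposition}

\begin{proof}
Let $Y$ be the glued piece, and let $c$ be the simple cycle along which we glue. We first claim that a path $\alpha$ of $U$ with both ends on $c$ is at least as long as the reduced path $\beta$ along $c$ that is homotopic to it with fixed ends. Indeed, a closed walk winding $j$ times around $U$ has length at least $2k|j|$, as one sees by splitting it into simple cycles. Extend $\beta$ along $c$ to a whole number of turns, and apply this bound to $\alpha$ followed by the same extension. This gives $|\alpha|\geq|\beta|$.

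Consequently, every closed walk of $Y$ can be moved into $Y^\circ$ without becoming longer. The lengths of the classes are thus preserved, and $Y$ is tight.

For injectivity, it suffices to show that $c$ is the leftmost minimal walk $c'$ of the class of $C$ in $Y$. In the annular cover, the closed lift of $c'$ does not enter the compact lift of $U$. Replace each of its excursions into another lift of $U$ by the path along the corresponding lift of $c$. We get a minimal walk of $Y^\circ$, which must be $c$. If a replacement had been made, the closed lift of $c$ would share a vertex with another lift of $c$. This is impossible since $c$ is a simple cycle. Hence $c'=c$.

Finally, let $Y$ be a tight piece in which $C$ is regular. The leftmost minimal walk of the class of $C$ is a simple cycle. Cutting along it gives a collar and a tight piece whose new boundary is strict.
\end{proof}

\begin{remark}
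Injectivity fails if we only require the contour of $C$ to be the unique minimal walk. If this contour runs along both sides of an edge, a collar may double the edge from either side, with the same result.
\end{remark}

\begin{lemma}[Choosing the cut]\label{cut}
Let $M$ be a stable tight piece, or a quadrangulation of genus at least $2$. Let $\gamma$ be the class of an oriented essential simple curve. Assume that cutting along any minimal simple curve of $\gamma$ produces a regular left boundary. Then one of these cuts produces a tight piece whose left boundary is strict.
\end{lemma}

\begin{proof}
Among the minimal simple curves of $\gamma$, choose one, $\sigma$, such that no other lies strictly to its left in the annular cover. The cut piece is tight, because its closed walks are closed walks of $M$. Suppose that the class of its left boundary contains a minimal walk other than the contour. This walk is a simple cycle, so it can be drawn as a simple curve in the cut surface, and hence in $\Sigma(M)$. The annulus between this curve and $\sigma$ contains an inner face, which contradicts the choice of $\sigma$.
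\end{proof}

\section{Counting pieces}\label{sec:count}

Here we estimate the number of tight pieces, and then the number of those with a strict boundary. The estimates are uniform for boundary lengths up to the order $n^{1/4}$.

\subsection{Some preliminaries}

Give a weight $p_j$ to each face of degree $2j$, and set $w_j=\binom{2j-1}j$. Define the series $R$ and, for any sequence $f$, the series $\langle f\rangle$ by
\[R=1+\sum_{j\geq1}w_jp_jR^j,\qquad \langle f\rangle=\sum_{j\geq1}f(j)\,w_jp_jR^j.\]
Following \cite{CF}, we set $\eta=\langle j-1\rangle$, $\zeta=\big\langle\frac{j-1}{2j-1}\big\rangle$ and, for $i\geq1$,
\[\eta_i=\langle(j-1)j^i\rangle,\qquad\zeta_i=\Big\langle\frac{(-2)^{i+1}j(j-1)\cdots(j-i)}{(2j-1)(2j-3)\cdots(2j-2i-1)}\Big\rangle.\]
Let $G_h$ be the generating function of coloured bipartite maps of genus $h$, each one divided by its number of automorphisms. The next result is \cite[Theorems 2.1 and 2.2]{CF}.

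\begin{theorem}\label{chapuyfang}
We have $G_1=-\frac1{24}\ln(1-\eta)-\frac18\ln(1+\zeta)$. For $h\geq2$, up to an additive constant, $G_h$ is a finite linear combination of terms
\[\frac{\eta_{\lambda_1}\cdots\eta_{\lambda_x}\,\zeta_{\mu_1}\cdots\zeta_{\mu_y}}{(1-\eta)^r(1+\zeta)^s},\qquad \sum\lambda_i+\sum\mu_i\leq3h-3,\quad r+s=x+y+2h-2,\quad r,s\geq0.\]
\end{theorem}

The operator $m\,\partial/\partial p_m$ marks a face of degree $2m$ and roots it at a white corner. Applying it for $m=m_1,\dots,m_b$ to $G_h$ gives the generating function $F^{(h)}_{m_1,\dots,m_b}$ of maps with $b$ boundaries. In genus $0$, it is classical (see \cite{CoF}) that
\begin{equation}\label{cylinder}
F^{(0)}_{m_1,m_2}=\frac{2m_1m_2}{m_1+m_2}\,w_{m_1}w_{m_2}R^{m_1+m_2}.
\end{equation}
To count pieces by size, we specialize to $p_2=z$ and $p_j=0$ for $j\neq2$. With $u=1-12z$, we then have
\begin{equation}\label{special}
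R=\frac2{1+\sqrt u},\qquad \langle f\rangle=f(2)(R-1),\qquad 1-\eta=2-R,\qquad 1+\zeta=\frac{2+R}3.
\end{equation}

Let $H^{(h)}_{\ell_1,\dots,\ell_b}$ be the generating function of connected tight pieces of genus $h$ with boundaries of lengths $2\ell_1,\dots,2\ell_b$. We take the following from \cite[Section 2]{BGM2}, see also \cite[Section 9.3]{BG}.

\begin{theorem}\label{trumpet}
Collars of length $2k$ have generating function $R^{2k}$. For every connected stable type,
\[F^{(h)}_{m_1,\dots,m_b}=\sum_{\ell_1,\dots,\ell_b\geq1}H^{(h)}_{\ell_1,\dots,\ell_b}\prod_{i=1}^b\binom{2m_i}{m_i+\ell_i}R^{m_i-\ell_i}.\]
\end{theorem}

In \cite{BGM2}, maps are not required to be bipartite. The second formula comes from a bijection that glues a planar annulus to each boundary. When all degrees are even, this preserves the parity of every homotopy class, so the bijection restricts to bipartite maps. Our conventions on colours and roots divide both sides by $2^{b-1}$.

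\subsection{Tight pieces}

Set $\theta_{h,b}=\frac52(h-1)+b$, which is positive for every connected stable type with $b\geq1$. For a stable type $\ft$ whose components have parameters $(h_i,b_i)$, we define
\[\theta=\theta(\ft)=\sum_i\theta_{h_i,b_i},\qquad c(\ft)=\frac1{\Gamma(\theta)}\prod_i\frac{t_{h_i}}2\,\Gamma(\theta_{h_i,b_i}).\]
Observe that cutting along an essential simple curve decreases $\theta$ by $1/2$, whether or not the curve is separating.

Fix the lengths $2\ell_1,\dots,2\ell_b$ of the boundaries and let $L=\sum\ell_i$. The \textbf{normalized number} of pieces of size $n$ in a family is their number divided by $12^n\prod_i\ell_i2^{\ell_i}$. Let $T(n)$ be the normalized number of tight pieces of type $\ft$. From now on, $\Lambda>0$ is an arbitrary fixed number, and implicit constants depend only on $\Lambda$ and on the topology.

\begin{proposition}[Number of tight pieces]\label{tight}
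Uniformly for $L\leq\Lambda n^{1/4}$,
\[T(n)=c(\ft)\,n^{\theta-1}\big(1+O(L^2/\sqrt n)\big)\qquad\text{and}\qquad\sum_{m\leq n}T(m)=O(n^\theta).\]
\end{proposition}

\begin{proof}
We start with a connected type $(h,b)$.

\emph{Step 1: arbitrary boundaries.} Let $\cF_d$ be the space of sequences spanned by
\[1,\ j,\ \dots,\ j^d\qquad\text{and}\qquad\frac1{2j-1},\ \dots,\ \frac1{2j-2d+1}.\]
So $\cF_0$ consists of the constants, and $j\cF_d\subset\cF_{d+1}$. The sequences that define $\eta$ and $\zeta$ are in $\cF_1$, and those that define $\eta_i$ and $\zeta_i$ are in $\cF_{i+1}$. Consider expressions of the form
\begin{equation}\label{term}
\frac{\langle f_1\rangle\cdots\langle f_q\rangle}{(1-\eta)^r(1+\zeta)^s}\prod_{i}m_iw_{m_i}R^{m_i}e_i(m_i),\qquad f_\nu\in\cF_{d_\nu},\quad d_\nu\geq2,\quad e_i\in\cF_{\delta_i},
\end{equation}
and give such a term the weight $r+\sum(d_\nu-2)+\sum\delta_i$. Differentiating the definition of $R$, we find
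\[\frac{\partial R}{\partial p_m}=\frac{w_mR^{m+1}}{1-\eta},\qquad\frac{\partial\langle f\rangle}{\partial p_m}=w_mR^m\Big(f(m)+\frac{\langle jf\rangle}{1-\eta}\Big).\]
Hence $m\,\partial/\partial p_m$ turns \eqref{term} into a linear combination of terms of the same form, with one more boundary. The weight increases by at most $2$ in each case:
\begin{itemize}
\item on $\langle f\rangle$ with $f\in\cF_d$, either $d-2$ is replaced by a new $\delta=d$, or both $d$ and $r$ increase by $1$;
\item on $1-\eta$, the exponent $r$ increases by $1$, and we get either a new $\delta=1$, or a factor with $d=2$ and one more unit in $r$;
\item on $1+\zeta$, the same holds without the first increase of $r$;
\item on $R^{m_i}$, both $r$ and $\delta_i$ increase by $1$.
\end{itemize}
By Theorem \ref{chapuyfang}, the terms of $G_h$ have weight at most $5h-5$ when $h\geq2$, and those of $F^{(1)}_{m}$ have weight at most $2$. Differentiating \eqref{cylinder} shows that $F^{(0)}_{m_1,m_2,m_3}$ is a single term of weight $1$. By induction on $b$, the series $F^{(h)}_{m_1,\dots,m_b}$ is a finite linear combination, independent of the $m_i$, of terms \eqref{term} of weight at most $2\theta_{h,b}$.

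\emph{Step 2: tight boundaries.} For $e\in\cF_d$, define $\tilde e$ by the triangular system
\[mw_m\,e(m)=\sum_{\ell\geq1}\binom{2m}{m+\ell}\,\ell\,\tilde e(\ell),\qquad m\geq1.\]
We claim that $\tilde e=1$ if $e=1$, and that $\tilde e(\ell)=O(\ell^{2d})$ in general. Set $x=y/(1+y)^2$ and $v=\sqrt{1-4x}=(1-y)/(1+y)$. Since $\sum_m\binom{2m}{m+\ell}x^m=y^\ell/v$, the system reads
\[\sum_{\ell\geq1}\ell\,\tilde e(\ell)\,y^\ell=v\sum_{m\geq1}mw_m\,e(m)\,x^m.\]
For $e=1$, the right-hand side equals $y/(1-y)^2$. In general, note that $[x^m]v^{2i-1}/\binom{2m}m$ is a polynomial in $m$ of degree $-i$ if $i\leq0$, and a non-zero multiple of $1/((2m-1)\cdots(2m-2i+1))$ if $i\geq1$. The right-hand side is therefore a linear combination of the $v^{2i}$ with $-d-1\leq i\leq d$. Its only poles are at $y=\pm1$, with order at most $2d+2$, and the claim follows.

By Theorem \ref{trumpet} and \eqref{special}, we can now write $H^{(h)}_{\ell_1,\dots,\ell_b}=\tau\prod_i\ell_iR^{\ell_i}$, where $\tau$ is a finite sum of terms
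\[\frac{P(R)}{(2-R)^r(2+R)^s}\prod_i\tilde e_i(\ell_i),\qquad r+\sum\delta_i\leq2\theta_{h,b},\]
and each $P$ is a polynomial that does not depend on the $\ell_i$.

\emph{Step 3: extracting coefficients.} On the plane slit along $[1/12,\infty)$, we have $|R|\leq2$, $|2+R|\geq2$ and $|(R/2)^L-1|\leq L|u|^{1/2}$. Moreover, $2-R=2\sqrt u/(1+\sqrt u)$. The terms with $\sum\delta_i=0$ do not depend on the $\ell_i$. Therefore, on bounded subsets of the slit plane,
\begin{equation}\label{singular}
\sum_nT(n)(12z)^n=(R/2)^L\,\tau=c'\,u^{-\theta}+O\Big(\sum_{j=1}^{2\theta}L^{2j}|u|^{-\theta+j/2}\Big),
\end{equation}
for a constant $c'$ that does not depend on the $\ell_i$. The transfer theorem \cite[Theorem VI.3]{FS}, whose bounds are uniform in $L$, gives the first estimate with the constant $c'/\Gamma(\theta)$. Evaluating \eqref{singular} at $u=1/(2n)$ gives the second.

To identify $c'$, take all $\ell_i=1$. Boundaries of length $2$ are always tight, and we create them by opening edges. So there are $q_h(n)(2n+1)\cdots(2n+b-1)$ such pieces, and $c'=\frac12t_h\Gamma(\theta)$. For a disconnected type, we multiply the expansions \eqref{singular} of the components.
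\end{proof}

\subsection{Pieces with a strict boundary}

Keep the same notation, and let $C$ be one of the boundaries, of length $2k$. Let $\cC$ be the family of tight pieces in which $C$ is strict. We allow $\cC$ to be further restricted by the condition that no essential simple curve has length below a given bound. Let $S(n)$ be $4^k$ times the normalized number of pieces of size $n$ in $\cC$, and set
\[K(j)=4^{-k}12^{-j}[z^j]R^{2k}.\]
By Proposition \ref{collar} and Theorem \ref{trumpet}, the convolution $(K*S)(n)$ is the normalized number of pieces of size $n$ obtained by gluing a collar to an element of $\cC$. In particular,
\begin{equation}\label{conv}
K*S\leq T.
\end{equation}
By \eqref{special}, $K$ is the law of $(\rho-2k)/2$, where $\rho$ is the hitting time of $-2k$ by a simple random walk. The hitting time formula gives
\begin{equation}\label{kernel}
K(j)=O\big(k(j+k)^{-3/2}\big).
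\end{equation}
The following proposition allows us to undo the convolution.

\begin{proposition}[Regularity in the size]\label{smooth}
Uniformly for $L\leq\Lambda n^{1/4}$,
\[S(n)=O(n^{\theta-1})\qquad\text{and}\qquad S(n)=(K*S)(n)+O\big(k\,n^{\theta-5/4}\big).\]
\end{proposition}

\begin{proof}
We may assume that $n$ is large.

\emph{Step 1: a decomposition into a core and lenses.} In a stable tight piece, a vertex of degree $1$ lies in an inner face. This face is bounded by the pendant edge and two parallel edges. Delete the vertex and merge the two parallel edges. These operations commute, so repeating them leads to a well-defined piece with no vertex of degree $1$, the \textbf{core}.

Conversely, each piece with a given core is obtained in a unique way by replacing the edges of the core by \textbf{lenses}. A lens is a non-empty sequence of parallel edges. Two consecutive ones are separated by a face with a pendant edge, which is attached at either end and is itself replaced by a lens. The generating function of lenses satisfies $E=1/(1-2zE)$. Its coefficients are positive and its radius of convergence is $1/8$.

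Inserting lenses does not change the length of any homotopy class. A minimal walk can only cross a lens along one of its parallel edges. Hence a piece is in $\cC$ if and only if its core is in $\cC$ and the $2k$ edges of $C$ carry trivial lenses. A core of size $j$ has $2j+L$ edges, so
\[S(m)=\sum_{j}\beta_j\,\P(X_j=m)\]
for some $\beta_j\geq0$. Here $X_j-j$ is a sum of $2j+L-2k$ independent variables with generating function $E(x/12)/E(1/12)$. These variables are aperiodic and have exponential moments.

\emph{Step 2: bounds on the $\beta_j$.} By \eqref{kernel}, $K$ puts mass at least $1/2$ on an interval $[0,O(\sqrt n)]$. For $j\leq n$, Chebyshev's inequality shows that $|X_j-\E X_j|=O(\sqrt n)$ with probability at least $1/2$. Together with \eqref{conv}, this gives, for every interval $I$,
\[\sum_{j\leq n,\ \E X_j\in I}\beta_j\leq2\sum_{m\in I'}S(m)\leq4\sum_{m\in I''}T(m),\]
where $I'$ and $I''$ are enlargements of $I$ by $O(\sqrt n)$. Note that $\E X_j=O(n)$ for $j\leq n$. By Proposition \ref{tight}, the left-hand side is $O(n^{\theta-1/2})$ if $I\subset[n/4,\infty)$ has length $\sqrt n$. In the same way, $\sum_{j\leq n}\beta_j$ and $\sum_{m\leq n}S(m)$ are both $O(n^\theta)$.

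\emph{Step 3: local estimates.} Let $m\in[n/2,n]$. Only the indices $j\leq n$ contribute to $S(m)$. If $\E X_j<n/4$, then $\P(X_j=m)$ is exponentially small in $n$. Otherwise the number of summands is of order $n$. Fourier inversion and two integrations by parts then give the usual bounds
\[\P(X_j=m)+\sqrt n\,\big|\P(X_j=m)-\P(X_j=m-1)\big|=O\Big(\frac{n^{-1/2}}{1+(m-\E X_j)^2/n}\Big).\]
Grouping the indices $j$ according to intervals of length $\sqrt n$ for $\E X_j$, we obtain $S(m)=O(n^{\theta-1})$ for $n/2\leq m\leq n$, and $S(m)-S(m-1)=O(n^{\theta-3/2})$ for $n/2+1\leq m\leq n$. Finally, by \eqref{kernel},
\[|S(n)-(K*S)(n)|\leq O(n^{\theta-1})\sum_{j\geq0}K(j)\min\Big(1,\frac j{\sqrt n}\Big)+O(kn^{-3/2})\sum_{m\leq n/2}S(m)=O\big(kn^{\theta-5/4}\big).\qedhere\]
\end{proof}

\section{The law of a small systole}\label{sec:law}

In this section, the genus $g\geq1$ is fixed. We show that most pieces obtained by one cut have no other short curve, and that such pieces glue back to quadrangulations with the prescribed systole.

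\subsection{Good pieces}

Cutting a torus gives an annulus, which is not stable, so we add boundaries in this case. Set $a=3$ if $g=1$, and $a=0$ otherwise.
\begin{itemize}
\item If $g\geq2$, let $\cQ_n$ be the set of coloured quadrangulations of genus $g$ and size $n$, each weighted by the inverse of its number of automorphisms.
\item If $g=1$, let $\cQ_n$ be the set of connected pieces of genus $1$ and size $n$ with three boundaries of length $2$, called \textbf{anchors}, each piece having weight $1$.
\end{itemize}
The systole of an element of $\cQ_n$ is that of the quadrangulation obtained by closing the anchors. Under the normalized weights, this quadrangulation is distributed as $Q_n$ without its root. The total weight is $q_g(n)/(2n)$ or $q_1(n)(2n+1)(2n+2)$. By Proposition \ref{tight}, it equals
\begin{equation}\label{total}
2^{a-1}t_g\,12^n\,n^{\theta-1/2}\big(1+O(n^{-1/2})\big),\qquad\text{where }\theta=\frac52(g-1)+a-\frac12.
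\end{equation}

Cut an element of $\cQ_n$ along an oriented simple curve that is non-contractible once the anchors are capped. Call $A$ and $A'$ the left and right boundaries. The result has one of the following stable types:
\begin{itemize}
\item $\ft_0$, which is connected of genus $g-1$, with boundaries $A$, $A'$ and the anchors;
\item $\ft_h$ for $1\leq h\leq g-1$, which has a component of genus $h$ with boundary $A$, and a component of genus $g-h$ with boundary $A'$.
\end{itemize}
All of them satisfy $\theta(\ft_h)=\theta$. Each of their components has positive genus or five boundaries. By \eqref{kappa},
\begin{equation}\label{sumc}
c(\ft_0)=\frac{t_{g-1}}2,\qquad\sum_{h=0}^{g-1}c(\ft_h)=\kappa_gt_g.
\end{equation}

\begin{definition}
A tight piece of one of these types, with $|A|=|A'|=2\ell$, is \textbf{good} if it has no essential simple curve of length at most $8\ell$. Otherwise it is \textbf{bad}.
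\end{definition}

In a good piece, $A$ is regular. If the component of $A$ has positive genus, this follows from Lemma \ref{criteria}(i) by capping all the other boundaries. Otherwise it follows from Lemma \ref{criteria}(ii).

\begin{lemma}[Bad pieces are rare]\label{bad}
Uniformly for $\ell\leq\Lambda n^{1/4}$, the normalized number of bad pieces of size $n$ is $O(\ell^2n^{\theta-3/2})$.
\end{lemma}

\begin{proof}
Let $X$ be bad, and let $\gamma$ be a shortest class of essential simple curves in $X$. Its length $2k$ is at most $8\ell$. No component of $X$ is a sphere with four holes. So, if $\gamma$ is separating, we can orient it in such a way that the surface on its left is not a pair of pants. If $\gamma$ is non-separating, we orient it arbitrarily.

Cut along a minimal simple curve of $\gamma$. Let $C$ be the left boundary and $Y$ its component. By the choice of $\gamma$, every simple curve of $Y$ shorter than $C$ is contractible or homotopic to a boundary of $X$. If $\gamma$ is non-separating, or if $Y$ has positive genus, then $C$ remains non-contractible when we cap the boundaries of $X$, and Lemma \ref{criteria}(i) applies. Otherwise $Y$ is planar with at least four boundaries, and Lemma \ref{criteria}(ii) applies. In all cases $C$ is regular.

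By Lemma \ref{cut}, we can thus cut $X$ into a tight piece in which $C$ is strict. The $k$ choices of root give $k$ distinct pieces, and each of them determines $X$. These pieces belong to finitely many stable types, all with exponent $\theta-1/2$. By Proposition \ref{smooth}, for a given $k$, their number is $O(12^n\,\ell^24^\ell\,k^2\,n^{\theta-3/2})$. We divide by $k$, sum over $k\leq4\ell$ and normalize.
\end{proof}

\begin{lemma}[Gluing a good piece]\label{glue}
Let $X$ be a good piece of size $n$ in which $A$ is strict. Gluing $A$ to $A'$, with their roots matched, gives an element $Q$ of $\cQ_n$ with systole $2\ell$. Up to orientation, all its shortest non-contractible cycles are homotopic to the seam $\sigma$. Moreover, $\sigma$ is the leftmost minimal walk of its class.
\end{lemma}

\begin{proof}
We first show that every simple arc $\alpha$ of $X$ with ends on $A\cup A'$ and $|\alpha|\leq2\ell$ cuts off a disc. If $\alpha$ joins $A$ to $A'$, the curve that surrounds $A\cup\alpha\cup A'$ has length at most $8\ell$. It is essential, because its other side has positive genus or contains the three anchors. If $\alpha$ is essential with both ends on the same boundary, say $A$, then a neighbourhood of $A\cup\alpha$ is a pair of pants. Its two other boundary curves are non-contractible and have length at most $4\ell$. One of them is essential, since no component of $X$ is a pair of pants. Both cases contradict the fact that $X$ is good.

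Such an arc $\alpha$ therefore bounds a disc together with a subarc $\beta$ of $A$ or $A'$, and tightness gives $|\alpha|\geq|\beta|$. Applied to arcs of length $0$, this shows that every region of $X$ meets $A\cup A'$ in at most one segment. After gluing, all regions are thus still discs. The colours match, so we obtain the web of an element $Q$ of $\cQ_n$.

Let $\delta$ be a simple curve of $Q$ with $|\delta|\leq2\ell$ that is non-contractible once the anchors are capped. If it crosses $\sigma$, its arcs in $X$ cut off discs. Pushing an innermost one across $\sigma$ removes two crossings, keeps $\delta$ simple and does not increase its length. We can therefore move $\delta$ into $X$. Since $X$ is good, $\delta$ is then homotopic to $A$ or $A'$ up to orientation, and so $|\delta|\geq2\ell$. This proves the claims about the systole.

Finally, let $\sigma'$ be the leftmost minimal walk of the class of $\sigma$. It realizes the systole, so it is a simple cycle, and we draw it as a simple curve transverse to $\sigma$. None of its arcs in $X$ is essential. Hence, in the annular cover, its closed lift crosses no lift of $\sigma$ other than the closed one. As it lies weakly to the left of that lift, $\sigma'$ is a walk of $X$ homotopic to $A$. Since $A$ is strict, $\sigma'=\sigma$.
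\end{proof}

\subsection{The local limit theorem}

\begin{theorem}\label{main}
Fix $g\geq1$ and $\Lambda>0$. Uniformly for $n\geq2g$ and $1\leq\ell\leq\Lambda n^{1/4}$,
\[\P\big(\sys(Q_n)=2\ell\big)=\kappa_g\,\frac\ell{\sqrt n}\Big(1+O\big(\ell n^{-1/4}\big)\Big).\]
Moreover, let $\ell=o(n^{1/4})$ and condition on $\sys(Q_n)=2\ell$. With probability tending to $1$, all the shortest non-contractible cycles are homotopic up to orientation. They are non-separating with probability tending to $t_{g-1}/(2\kappa_gt_g)$.
\end{theorem}

\begin{proof}
Fix $h\in\{0,\dots,g-1\}$. Let $N_h$ be the number of tight pieces of type $\ft_h$ and size $n$ with $|A|=|A'|=2\ell$ and $A$ strict. Let $N_h^\circ$ be the number of those that are good. Denote by $S$ and $S^\circ$ the sequences of Proposition \ref{smooth} for these two families, so that
\[N_h=2^a\ell^2\,12^nS(n),\qquad N_h^\circ=2^a\ell^2\,12^nS^\circ(n).\]
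Gluing a collar preserves the lengths of classes, and $A$ is regular in every good piece. So, by Proposition \ref{collar}, $(K*S^\circ)(n)$ is exactly the normalized number of good pieces. With Lemma \ref{bad} and \eqref{conv}, this gives
\[T(n)-O(\ell^2n^{\theta-3/2})\leq(K*S^\circ)(n)\leq(K*S)(n)\leq T(n).\]
By Propositions \ref{tight} and \ref{smooth}, both $N_h$ and $N_h^\circ$ are therefore equal to
\begin{equation}\label{Nh}
2^a\ell^2\,12^n\,c(\ft_h)\,n^{\theta-1}\Big(1+O\big(\ell n^{-1/4}\big)\Big).
\end{equation}

Let $W$ be the total weight of the elements of $\cQ_n$ with systole $2\ell$. We claim that
\begin{equation}\label{sandwich}
\sum_hN_h^\circ\leq2\ell\,W\leq\sum_hN_h.
\end{equation}
To see this, call \emph{marking} of $Q\in\cQ_n$ an oriented simple cycle of length $2\ell$, non-contractible once the anchors are capped, together with a white vertex on it. The automorphisms of $Q$ act freely on markings. Hence the number of isomorphism classes of markings in an invariant set is their number times the weight of $Q$. Cutting is injective on these classes.

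Suppose that $Q$ has systole $2\ell$. Take a shortest non-contractible cycle, with either orientation. Every minimal walk of its class realizes the systole, so it is a simple cycle. Cutting along it gives a regular left boundary, by Lemma \ref{criteria}(i) with the anchors capped. By Lemma \ref{cut}, one of these cuts gives a piece counted by some $N_h$. With the $\ell$ choices of root and the two orientations, we find at least $2\ell$ such markings. This proves the right inequality in \eqref{sandwich}.

Conversely, by Lemma \ref{glue}, each piece counted by some $N_h^\circ$ comes from a marking of an element $Q$ with systole $2\ell$. The cycle of this marking is determined by $Q$ and a choice between two orientations. So $Q$ has at most $2\ell$ such markings, which proves the left inequality.

Dividing \eqref{sandwich} by $2\ell$ and by the total weight \eqref{total}, and using \eqref{Nh} and \eqref{sumc}, we obtain the first statement.

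The same argument shows that the elements obtained by gluing good pieces have weight at least $\sum_hN_h^\circ/(2\ell)$, which is $(1-o(1))W$ when $\ell=o(n^{1/4})$. By Lemma \ref{glue}, their shortest non-contractible cycles are all homotopic up to orientation. Among these elements, those with a non-separating seam have weight at least $N_0^\circ/(2\ell)$, and the others have weight at least $\sum_{h\geq1}N_h^\circ/(2\ell)$. The second statement follows from \eqref{Nh} and \eqref{sumc}.
\end{proof}

\section{Application: the systole of Brownian surfaces}\label{sec:brownian}

Let $\varepsilon_n=(9/(8n))^{1/4}$. By \cite{BM}, the space $\varepsilon_n\cdot Q_n$ converges in distribution to $\cS_g$ for the Gromov--Hausdorff topology. The limit is a compact geodesic space, homeomorphic to the surface of genus $g$ \cite{Bet}. We write $\sys(\cS_g)$ for the least length of a non-contractible loop in $\cS_g$.

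To pass to the limit, we use the \textbf{covering spectrum} of Sormani and Wei \cite{SW}. For a compact, locally contractible length space $X$, let $N_\delta$ be the normal subgroup of $\pi_1(X)$ generated by the loops of length less than $2\delta$. The covering spectrum of $X$ is the set of $\delta>0$ such that $N_{\delta'}\neq N_\delta$ for all $\delta'>\delta$. By \cite[Theorem 8.4]{SW}, if $X_n\to X$ in the Gromov--Hausdorff sense, then the spectrum of $X$ is the set of positive limits of elements of the spectra of the $X_n$.

\begin{theorem}\label{brownian}
For every $g\geq1$, the variable $\varepsilon_n\sys(Q_n)$ converges in distribution to $\sys(\cS_g)$. The law of $\sys(\cS_g)$ has a locally bounded density $f_g$, which satisfies
\[f_g(x)=\frac{\sqrt2}6\,\kappa_g\,x+O(x^2)\qquad\text{as }x\to0.\]
\end{theorem}

\begin{proof}
The variables $\varepsilon_n\sys(Q_n)$ are tight in $(0,\infty)$. Near $0$ this follows from Theorem \ref{main}, and near infinity from the bound $\sys(Q_n)\leq2\,\mathrm{diam}(Q_n)+1$. Along a subsequence, we may assume by Skorokhod's representation theorem that, almost surely, $\varepsilon_n\cdot Q_n\to\cS_g$ and $\varepsilon_n\sys(Q_n)\to\xi\in(0,\infty)$.

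View $Q_n$ as a metric graph. For $2<\delta\leq\sys(Q_n)/2$, the group $N_\delta$ is the normal subgroup generated by the faces, and it is strictly larger for $\delta>\sys(Q_n)/2$. So, for $n$ large, $\sys(Q_n)/2$ is the least element of the spectrum of $Q_n$ that exceeds $2$. The elements that are at most $2$ tend to $0$ after rescaling. Hence $\xi/2$ is the least element of the spectrum of $\cS_g$, that is, $\xi=\sys(\cS_g)$. This proves the convergence.

Now fix $0<x<y$, and sum the estimate of Theorem \ref{main} over the $\ell$ such that $x\leq2\ell\varepsilon_n\leq y$. Under the change of variable $s=2\ell\varepsilon_n$, we have $\ell\,d\ell/\sqrt n=\frac{\sqrt2}6s\,ds$. All limit points of these probabilities are therefore of the form
\[\int_x^y\Big(\frac{\sqrt2}6\,\kappa_g\,s+O(s^2)\Big)ds,\]
with a constant that is uniform for bounded $y$. The statements about the density follow.
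\end{proof}

In particular, $\E[\sys(\cS_g)^{-p}]$ is finite for $0<p<2$ and infinite for $p\geq2$.

\section{Discussions and remarks}\label{sec:disc}

\subsection{About the full law}

Theorem \ref{main} only gives an upper bound when $\ell$ is of order $n^{1/4}$, and the function $f_g$ remains unknown away from $0$. At that scale, several homotopy classes compete for the systole, and they may cross each other. Cutting along disjoint curves does not give the joint law of their lengths. In this paper, crossing curves only enter through the upper bound of Lemma \ref{bad}.

The relative error $O(\ell n^{-1/4})$ comes from Proposition \ref{smooth}. All the other steps have relative error $O(\ell^2/\sqrt n)$, and we expect this to be the true bound.

\subsection{About other models}

The prediction of \cite{ABBL} was tested on triangulations, whereas we worked with bipartite quadrangulations, whose scaling limit is known in every genus. The arguments of Section \ref{sec:tools} hardly use the degrees of the faces. We expect that they can be combined with the quasi-polynomiality theorem of \cite{BGM2} to treat triangulations, but we have not done so.

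Orientability is used in an essential way. A one-sided curve has no left side, so there is no leftmost minimal walk, and no twist when we glue back. We conjecture that on a non-orientable surface the probability that the systole is at most $\ell$ has order $\ell n^{-1/4}$ for $2\leq\ell\leq n^{1/4}$, instead of $\ell^2n^{-1/2}$.

\end{document}
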